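\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ht}{\widetilde H}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\fin}{\mathrm{end}}

\begin{document}
\title{Spectra of graph neighborhoods by min-max}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Grieser's theorem on the eigenvalues of the Laplacian on a thin manifold modeled on a metric graph. The theorem is obtained in full: for mixed boundary conditions, with multiplicities and exponentially small errors, uniformly up to any energy below the second threshold, and with threshold resonances and embedded eigenvalues allowed.

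The idea is to keep the lowest transversal mode on the finite edges and to move all other modes to half infinite cylinders. This defines a selfadjoint operator whose eigenvalues from the first threshold on are given exactly by the scattering data. One inequality between quadratic forms compares it with the Laplacian.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Thicken a finite metric graph $G$ to a manifold $G_\epsilon$, replacing the edges by cylinders of width $\epsilon$ and the vertices by junctions of size $\epsilon$. For Neumann boundary conditions, the eigenvalues of the Laplacian on $G_\epsilon$ tend to those of the Kirchhoff Laplacian on $G$. For Dirichlet or mixed conditions the shape of the junctions matters. Grieser \cite{Gr1} showed that it enters through the $L^2$-eigenvalues and the scattering matrix of the junctions with infinite cylinders attached, and that these data determine the first $O(\epsilon^{-1})$ eigenvalues up to exponentially small errors.

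The difficult part of his proof is to show that no eigenvalue is missed or counted twice, especially near the bottom of the continuous spectrum of the limit problem. Here we obtain this from the min-max principle, which numbers the eigenvalues from the start.

\subsection{Main results}
Put $N=\epsilon^{-1}$ and magnify $G_\epsilon$ by the factor $N$. The resulting space $X^N_G$ consists of fixed vertex manifolds joined by cylinders of length $2Nl_e$ and fixed cross section $Y_e$. Let $\mu_1\le\mu_2\le\dots$ be the eigenvalues of $-\Delta_{X^N_G}$. Attaching half infinite cylinders to the vertex manifolds instead gives a space $X^\infty$. Its cross section $Y$ contains two copies of each $Y_e$. Details are in Section~\ref{sec:setup}.

Let $\nu<\nu_1$ be the two lowest distinct eigenvalues of $-\Delta_Y$, and let $V$ be the eigenspace of $\nu$. On $V$ we have the involution $\sigma$ exchanging the two copies of each $Y_e$, the map $L$ multiplying by $l_e$ on them, and the scattering matrix $S(\alpha)$ of $X^\infty$ at energy $\nu+\alpha^2$.

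Given $\lmax<\nu_1$, fix $\alpha_*>0$ with $\lmax<\lambda_*:=\nu+\alpha_*^2<\nu_1$. The theorem involves the following objects.
\begin{itemize}
\item The $L^2$-eigenvalues $\tau_1<\dots<\tau_d$ of $-\Delta_{X^\infty}$ below $\nu_1$, and their eigenspaces $\cE_1,\dots,\cE_d$.
\item The space $\cP_0=\ker(I-\sigma)\cap\ker(I-S(0))$.
\item The numbers $0<z_1<z_2<\dots$ at which $\cP_z=\ker(I-e^{2\ii zL}\sigma S(0))$ is non-zero.
\item For each $i$, the real analytic solutions $Z=Z_i^\rho(t)$, $\rho=1,\dots,r_i$, of
\[
\det\bigl(I-e^{2\ii ZL}\sigma S(tZ)\bigr)=0,\qquad Z(0)=z_i,
\]
and the associated analytic families of spaces $\cP_i^\rho(t)\subset V$, which satisfy $\bigoplus_\rho\cP_i^\rho(0)=\cP_{z_i}$. They are constructed in Proposition~\ref{prop:branches} on intervals $I_i^\rho\ni0$. Within a range of small $t$ that is independent of $i$, the branch is followed for as long as $tZ\le\alpha_*$.
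\end{itemize}

\begin{theorem}[{\bf Main Theorem}; {\cite[Theorem 2]{Gr1}}]\label{thm:main}
Arrange the following numbers in a non-decreasing list $\lambda_1\le\lambda_2\le\dotsb$:
\begin{enumerate}
\item[(a)] each $\tau_p\le\lambda_*$, repeated $\dim\cE_p$ times;
\item[(b)] $\nu$, repeated $\dim\cP_0$ times;
\item[(c)] $\nu+\alpha^2$ with $\alpha=\frac1NZ_i^\rho(\frac1N)$, repeated $\dim\cP_i^\rho$ times, for each $(i,\rho)$ with $\frac1N\in I_i^\rho$.
\end{enumerate}
There are $c,C,N_0>0$ such that the following holds for $N>N_0$. If $\mu_k\le\lmax$, then the list has a $k$th entry. Whenever $\mu_k\le\lmax$ or $\lambda_k\le\lmax$,
\[
|\mu_k-\lambda_k|\le Ce^{-cN}.
\]
If this $\lambda_k$ is of type {\rm(c)}, then $\mu_k=\nu+\beta^2$ with $\bigl|\beta-\frac1NZ_i^\rho(\frac1N)\bigr|\le Ce^{-cN}$.

The constants depend only on $\lmax,\lambda_*$, on $L,\sigma$, and on the spectral data $\nu,\nu_1,\tau_p,S$ of $X^\infty$.
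\end{theorem}

\begin{remarks}\mbox{}
\begin{enumerate}
\item The list runs a little beyond $\lmax$ because an eigenvalue and its approximation may lie on opposite sides of $\lmax$.
\item Since $Z_i^\rho(0)=z_i$, an entry of type (c) with $i$ fixed yields the eigenvalue $\epsilon^{-2}\nu+z_i^2+O(\epsilon)$ on $G_\epsilon$.
\item As in \cite[Section 5]{Gr1}, the $Z_i^\rho$ are constructed on real intervals. The introduction of \cite{Gr1} names a larger complex domain for them, which the theorem does not use and which we do not claim. That paper also approximates eigenfunctions, in separate theorems that are not our subject.
\end{enumerate}
\end{remarks}

\subsection{Outline of the proof of the Main Theorem}
Expand functions on the cylinders in eigenfunctions of $\Delta_Y$. Then the Laplacians on $X^N_G$ and on $X^\infty$ differ only in that each mode lives on a finite interval for the first and on a half line for the second. This choice can be made for each mode separately. Let $\Ht$ be the operator for which the modes in $V$ live on finite intervals and all others on half lines.

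{\bf Step 1:} \emph{In $[\nu,\nu_1)$ the spectrum of $\Ht$ is known exactly.} Its eigenfunctions are the solutions on $X^\infty$ whose higher modes decay and whose lowest modes fit together at the midpoints of the edges. This gives the entries $\ge\nu$ of the list, with their multiplicities.

{\bf Step 2:} \emph{The $k$th eigenvalue of $\Ht$ is exponentially close to $\mu_k$.} A mode with decay rate $\kappa$ and initial value $1$ has least energy $\kappa$ on a half line, and $\kappa\tanh\kappa T$ or $\kappa\coth\kappa T$ on an interval of length $T$. By min-max, the ratio of the two eigenvalues is therefore exponentially close to $1$. Below $\nu$ the same inequality compares $X^N_G$ with $X^\infty$.

{\bf Step 3:} \emph{$\Ht$ has no additional eigenvalues just below $\nu$.} At energy $\nu$ the lowest modes can be put on half lines at arbitrarily small cost. So $\Ht$ has at most as many eigenvalues below $\nu$ as $-\Delta_{X^\infty}$.

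\subsection{Outline of the paper}
Section~\ref{sec:setup} defines the three operators. Step 1 occupies Sections~\ref{sec:basics}--\ref{sec:matching}, including a proof of the standard facts about $S(\alpha)$ that we need. Steps 2 and 3 are in Section~\ref{sec:estimates}, and Section~\ref{sec:proof} combines the steps. The Appendix constructs the functions $Z_i^\rho$. We use three textbook results, stated where they are needed: the min-max principle, the analytic Fredholm theorem and Rellich's perturbation theorem. No result of \cite{Gr1,Gr2} is assumed.

\subsection{Related work}
For the Neumann problem see \cite{KZ,RS,EP}, and for the Dirichlet problem with small junctions see \cite{Po}. Molchanov and Vainberg \cite{MV1,MV2} expressed the vertex conditions through scattering matrices and studied the resolvent near the threshold. Long cylindrical necks were analyzed earlier in global analysis, for instance in \cite{HMM,Mu}.

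The only proof of the full Theorem~\ref{thm:main} that we know is the one in \cite{Gr1}. It constructs approximate eigenfunctions. It then proves their completeness in three separate energy ranges, using elliptic estimates, distances between subspaces and a stability theory for monotone unitary families \cite{Gr2}, with modifications for embedded eigenvalues. Theorem~\ref{thm:compare} and Lemma~\ref{lem:count} below replace all of this. We keep from \cite{Gr1} the two matching computations in Section~\ref{sec:matching}, and the way the $Z_i^\rho$ are obtained by intersecting curves with the line $z=N\alpha$.

Several other ingredients have precedents. Mikhailova, Pavlov and Prokhorov \cite{MPP} treat open and closed channels differently in their `intermediate operator', which detaches the open channels by a Dirichlet condition. In $\Ht$ the open channels stay attached at their true length, and the closed ones are lengthened. Counting eigenvalues through Dirichlet-to-Neumann maps is a familiar method, see \cite{CJM}, and $\tanh$ and $\coth$ bounds appear for metric graphs in \cite{Hu}. Slowly decaying test functions at a threshold are classical; see \cite{Pa} for junctions. The Appendix uses a momentum operator on a graph \cite{Ex}, and a gauge transformation of the kind used for varying boundary conditions of Dirac operators \cite{LW}. Our contribution is the operator $\Ht$ and the comparison argument built on it.

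\medskip
{\bf Notation:} We write $l=\min_el_e$. Scalar products are linear in the first argument. The constants $c,C>0$ may change from line to line and never depend on $N$ or $k$.

\section{The setup: Geometric data and three operators}\label{sec:setup}
The data are those of \cite{Gr1}. The graph $G$ is finite and may have loops and multiple edges. Each edge $e$ has a half length $l_e>0$ and a compact Riemannian cross section $Y_e$. Each vertex carries a compact Riemannian manifold of one dimension more, and $X^0$ is the disjoint union of these. The disjoint union $Y$ of two copies of each $Y_e$, one for each end of $e$, is identified with a part of $\partial X^0$. We get $X^N_G$ by joining the two copies of each $Y_e$ with $[0,2Nl_e]\times Y_e$, and $X^\infty$ by attaching $[0,\infty)\times Y$.

On the boundary we impose any mixture of Dirichlet, Neumann and non-negative Robin conditions, constant along the axes of the cylinders. All Laplacians are defined by their quadratic forms. Let $q_0\ge0$ be the form on $X^0$, with no condition on $Y$. The usual regularity assumptions on the data give the following, which is all we need:
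\begin{itemize}
\item $-\Delta_Y\ge0$ has discrete spectrum;
\item $q_0$ is closed, the embedding $\Dom q_0\to L^2(X^0)$ is compact, and the trace map $\Dom q_0\to L^2(Y)$ is bounded.
\end{itemize}

The operators $\Delta_Y$, $L$ and $\sigma$ on $L^2(Y)$ commute. Choose an orthonormal basis $(y_m)_{m\ge1}$, each element supported on the two copies of one $Y_e$, with
\[
-\Delta_Yy_m=a_my_m,\qquad Ly_m=\ell_my_m,\qquad \sigma y_m=\pm y_m .
\]
The mode $m$ is \emph{even} or \emph{odd} according to the sign. It is \emph{leading} if $a_m=\nu$ and \emph{higher} if $a_m\ge\nu_1$. For $v\in\Dom q_0$ put
\[
\gamma_mv=\la v|_Y,y_m\ra,\qquad \gamma v=\sum_{m\text{ leading}}(\gamma_mv)\,y_m\in V.
\]

Cut each cylinder of $X^N_G$ in the middle, and let $\xi$ be the distance from $X^0$. A function then consists of its restriction $u_0$ to $X^0$ and of coefficients $u_m(\xi)$, $0\le\xi\le N\ell_m$. Its two traces at the cut agree exactly when the odd coefficients vanish there.

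This suggests a definition. For each $m$ choose $T_m\in\{N\ell_m,\infty\}$. On the space $L^2(X^0)\oplus\bigoplus_mL^2(0,T_m)$ consider the form
\begin{equation}\label{eq:form}
q[u]=q_0[u_0]+\sum_m\int_0^{T_m}\bigl(|u_m'|^2+a_m|u_m|^2\bigr)\,d\xi .
\end{equation}
Its domain consists of the $u$ with $u_0\in\Dom q_0$, $u_m\in H^1(0,T_m)$ and $q[u]<\infty$ such that
\[
u_m(0)=\gamma_mu_0\ \text{ for all }m,\qquad u_m(T_m)=0\ \text{ if $m$ is odd and }T_m<\infty .
\]
These constraints are continuous in the form norm, so $q$ is closed and defines a selfadjoint operator. We use three choices:
\[
\begin{array}{l|cc}
 & T_m,\ m\text{ leading} & T_m,\ m\text{ higher}\\ \hline
H_G=-\Delta_{X^N_G} & N\ell_m & N\ell_m\\
\Ht & N\ell_m & \infty\\
H_\infty=-\Delta_{X^\infty} & \infty & \infty
\end{array}
\]

\section{Basics of the analysis}\label{sec:basics}
\subsection{Counting eigenvalues}
Let $H\ge0$ be selfadjoint with form $q$, and let $\cN(H,\lambda)$ be the dimension of its spectral subspace for $(-\infty,\lambda)$. The min-max principle says that $\cN(H,\lambda)$ is the supremum of the dimensions of subspaces of $\Dom q$ on which $q-\lambda\|\cdot\|^2$ is negative definite. Put
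\[
\lambda_k(H)=\inf\{\lambda:\ \cN(H,\lambda)\ge k\}.
\]
If $\cN(H,b)<\infty$, then the $\lambda_k(H)<b$ are the eigenvalues of $H$ below $b$, repeated by multiplicity. Also $\mu_k=\lambda_k(H_G)$.

\subsection{Separation of variables}
For $\kappa>0$ and a given value $w(0)$,
\begin{equation}\label{eq:min}
\min_w\int_0^T\bigl(|w'|^2+\kappa^2|w|^2\bigr)\,d\xi=\kappa|w(0)|^2\cdot
\begin{cases}
1,&T=\infty,\\
\tanh\kappa T,&T<\infty,\ w(T)\text{ free},\\
\coth\kappa T,&T<\infty,\ w(T)=0.
\end{cases}
\end{equation}
Indeed, the minimizers are multiples of $e^{-\kappa\xi}$, $\cosh\kappa(T-\xi)$ and $\sinh\kappa(T-\xi)$, and the minimum is $-w'(0)\overline{w(0)}$. The minimizer depends linearly on $w(0)$.

Let $\cQ$ be the Hilbert space of those $v\in\Dom q_0$ for which
\[
\|v\|_\cQ^2=q_0[v]+\|v\|_{X^0}^2+\sum_m\sqrt{a_m}\,|\gamma_mv|^2<\infty .
\]
By \eqref{eq:min} with $\kappa^2=a_m+1$, it is the set of components $u_0$ of elements $u$ of the form domain of $H_\infty$, and likewise of $\Ht$. For $\Re\lambda<\nu_1$ define a bounded operator $A(\lambda)$ on $\cQ$ by
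\[
\la A(\lambda)u,v\ra_\cQ=q_0[u,v]-\lambda\la u,v\ra_{X^0}+\sum_{m\text{ higher}}\sqrt{a_m-\lambda}\;\gamma_mu\,\overline{\gamma_mv},
\]
using the principal root. It is holomorphic in $\lambda$ and selfadjoint for real $\lambda$. Let $\gamma^*:V\to\cQ$ be the adjoint of $\gamma$.

A \emph{solution at energy} $\lambda\in[\nu,\nu_1)$ is a pair $(u_0,\Psi)\in\cQ\times V$ with
\begin{equation}\label{eq:sol}
A(\lambda)u_0=\gamma^*\Psi .
\end{equation}
Its \emph{Cauchy data} are $(\Phi,\Psi)$, where $\Phi=\gamma u_0$. We extend it to the cylinders as follows. The higher modes are $u_m=(\gamma_mu_0)e^{-\sqrt{a_m-\lambda}\,\xi}$. The \emph{leading part} $w=\sum_{m\text{ leading}}u_my_m$ is given by
\[
w''+(\lambda-\nu)w=0,\qquad w(0)=\Phi,\quad w'(0)=\Psi.
\]
Then \eqref{eq:sol} reads $q_0[u_0,v]-\lambda\la u_0,v\ra=\sum_mu_m'(0)\overline{\gamma_mv}$ for all $v\in\cQ$. So our solutions are just the weak solutions of $(\Delta_{X^\infty}+\lambda)u=0$ whose higher modes decay. Since $A(\lambda)$ is selfadjoint, the Cauchy data of any two solutions at the same energy satisfy Green's formula
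\begin{equation}\label{eq:green}
\la\Psi,\hat\Phi\ra=\la\Phi,\hat\Psi\ra .
\end{equation}

\subsection{Matching conditions}
Let $\cM(\lambda)$ be the space of Cauchy data of those solutions at energy $\lambda$ whose leading modes satisfy
\begin{equation}\label{eq:match}
u_m'(N\ell_m)=0\quad(m\text{ even}),\qquad u_m(N\ell_m)=0\quad(m\text{ odd}).
\end{equation}

\begin{lemma}\label{lem:mult}
For $\lambda\in[\nu,\nu_1)$,
\[
\dim\ker(\Ht-\lambda)=\dim\ker(H_\infty-\lambda)+\dim\cM(\lambda).
\]
\end{lemma}
\begin{proof}
For either operator, $u\in\Dom q$ lies in the kernel if and only if $q[u,v]=\lambda\la u,v\ra$ for all $v\in\Dom q$. For the $v$ whose only non-zero component is $v_m$, this says that $u_m''=(a_m-\lambda)u_m$, and that $u_m'(T_m)=0$ if $m$ is even and $T_m<\infty$. On a half line, $u_m\in L^2$ then forces a higher mode to be the decaying exponential and a leading mode to vanish. Given these properties, integration by parts in each mode yields
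\[
q[u,v]-\lambda\la u,v\ra=\la A(\lambda)u_0-\gamma^*w'(0),v_0\ra_\cQ ,
\]
where $w$ is the leading part of $u$ and $v_0$ ranges over $\cQ$. Also, the decaying higher modes of any $u_0\in\cQ$ have finite total energy.

Hence $\ker(\Ht-\lambda)$ is the space of solutions satisfying \eqref{eq:match}, with the leading modes restricted to $[0,N\ell_m]$. In the same way $\ker(H_\infty-\lambda)$ is the space of solutions with zero Cauchy data. So the map taking a solution to its Cauchy data sends the first space onto $\cM(\lambda)$, and its kernel is the second space.
\end{proof}

\section{Scattering theory background}\label{sec:scatt}
The facts in this section are standard, see \cite{Gu}. We include the proof in order to cover all our boundary conditions. For real $\alpha\ne0$, a solution at energy $\nu+\alpha^2$ has a leading part $e^{-\ii\alpha\xi}\phi+e^{\ii\alpha\xi}\psi$. By \eqref{eq:green} the number $\la\Psi,\Phi\ra=\la\ii\alpha(\psi-\phi),\phi+\psi\ra$ is real, which means
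\begin{equation}\label{eq:flux}
\|\phi\|=\|\psi\| .
\end{equation}

\begin{proposition}\label{prop:scatt}
There are linear maps $E(\alpha):\cQ\leftarrow V$ and unitary maps $S(\alpha):V\to V$, real analytic in $\alpha$ for $|\alpha|<\sqrt{\nu_1-\nu}$, such that
\begin{equation}\label{eq:E}
\gamma E(\alpha)=I+S(\alpha),\qquad A(\nu+\alpha^2)E(\alpha)=\ii\alpha\gamma^*(S(\alpha)-I).
\end{equation}
For $\alpha>0$, the leading parts of the solutions at energy $\nu+\alpha^2$ are exactly the functions $e^{-\ii\alpha\xi}\phi+e^{\ii\alpha\xi}S(\alpha)\phi$, $\phi\in V$.
\end{proposition}
The last property identifies $S$ as the scattering matrix.
\begin{proof}
On the strip $|\Re\alpha|<\sqrt{\nu_1-\nu}$ consider the holomorphic family
\[
F(\alpha)=A(\nu+\alpha^2)-\ii\alpha\gamma^*\gamma .
\]
We have $\Re\sqrt{a_m-\lambda}\ge\sqrt{a_m-\Re\lambda}$ for the higher modes, the embedding $\cQ\to L^2(X^0)$ is compact, and $\gamma$ has finite rank. So $F(\alpha)$ is the sum of a coercive and a compact operator, and hence Fredholm. It is itself coercive for $\alpha=\ii s$ with $s>0$ large. By the analytic Fredholm theorem \cite[Appendix C]{DZ}, a holomorphic Fredholm family on a connected open set which is invertible at one point has a meromorphic inverse. Thus
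\[
E(\alpha)=-2\ii\alpha F(\alpha)^{-1}\gamma^*,\qquad S(\alpha)=\gamma E(\alpha)-I
\]
are meromorphic, and they satisfy \eqref{eq:E}. For real $\alpha\ne0$ away from the poles, \eqref{eq:E} says that $E(\alpha)\phi$ gives a solution with leading part $e^{-\ii\alpha\xi}\phi+e^{\ii\alpha\xi}S(\alpha)\phi$. By \eqref{eq:flux}, $S(\alpha)$ is unitary there. Hence $S$ has no real poles.

Suppose that $u(\alpha)=E(\alpha)\phi$ has a pole of order $r\ge1$ at a real point $\alpha_0$, with leading coefficient $v\neq0$. Write $\lambda=\nu+\alpha^2$ and $\lambda_0=\nu+\alpha_0^2$. Since $S$ is regular, \eqref{eq:E} gives $\gamma v=0$ and $A(\lambda_0)v=0$. Therefore $\la A(\lambda)u(\alpha),v\ra_\cQ$ and $\la A(\lambda_0)u(\alpha),v\ra_\cQ$ both vanish. Multiply their difference by $(\alpha-\alpha_0)^r/(\lambda-\lambda_0)$ and let $\alpha\to\alpha_0$. This gives $\la A'(\lambda_0)v,v\ra_\cQ=0$. But the definition of $A$ shows that this number is at most $-\|v\|_{X^0}^2<0$. So $E$ has no real poles either.

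Finally, if a solution has the leading part $e^{-\ii\alpha\xi}\phi+e^{\ii\alpha\xi}\psi$, subtract the solution given by $E(\alpha)\phi$. Then \eqref{eq:flux} yields $\psi=S(\alpha)\phi$.
\end{proof}

\section{Scattering solutions and matching conditions}\label{sec:matching}
We now compute $\cM(\lambda)$.

\subsection{The case $\lambda=\nu$}
\begin{lemma}\label{lem:threshold}
If $2Nl>\|S'(0)\|$, then $\cM(\nu)=\cP_0\times\{0\}$.
\end{lemma}
\begin{proof}
Evaluate \eqref{eq:E} and its derivative at $\alpha=0$. This shows that, for each $\phi\in V$, the pairs
\begin{equation}\label{eq:data0}
\bigl((I+S(0))\phi,\ 0\bigr)\qquad\text{and}\qquad\bigl(S'(0)\phi,\ \ii(S(0)-I)\phi\bigr)
\end{equation}
are Cauchy data of solutions at energy $\nu$. Let $(\Phi,\Psi)$ be any Cauchy data at this energy. Green's formula with the first pair gives $S(0)^*\Psi=-\Psi$, hence $S(0)\Psi=-\Psi$. With the second pair it gives
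\begin{equation}\label{eq:green0}
\la\Psi,S'(0)\phi\ra=\la\Phi,\ii(S(0)-I)\phi\ra\qquad\text{for all }\phi\in V.
\end{equation}
Taking $\phi=\Psi$ we get $2|\la\Phi,\Psi\ra|\le\|S'(0)\|\,\|\Psi\|^2$.

For the leading part $\Phi+\xi\Psi$, conditions \eqref{eq:match} say that $\Psi_m=0$ for even $m$ and $\Phi_m=-N\ell_m\Psi_m$ for odd $m$. They imply $|\la\Phi,\Psi\ra|=N\la L\Psi,\Psi\ra\ge Nl\|\Psi\|^2$, and so $\Psi=0$. Then $\sigma\Phi=\Phi$ by \eqref{eq:match}, and $S(0)\Phi=\Phi$ by \eqref{eq:green0}. Conversely, if $\Phi\in\cP_0$, then $(\Phi,0)$ is the first pair in \eqref{eq:data0} for $\phi=\Phi/2$, and it satisfies \eqref{eq:match}.
\end{proof}

\subsection{The case $\lambda>\nu$}
Let $\alpha>0$. For the leading part $e^{-\ii\alpha\xi}\phi+e^{\ii\alpha\xi}\psi$, conditions \eqref{eq:match} read $\phi_m=\pm e^{2\ii\alpha N\ell_m}\psi_m$, with $+$ for even and $-$ for odd $m$. That is, $\phi=e^{2\ii\alpha NL}\sigma\psi$. So Proposition~\ref{prop:scatt} gives
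\begin{equation}\label{eq:secular}
\cM(\nu+\alpha^2)\cong\ker\bigl(I-e^{2\ii\alpha NL}\sigma S(\alpha)\bigr).
\end{equation}
The next statement, which is proved in the Appendix, parametrizes these kernels. It concerns only matrices on $V$.

\begin{proposition}\label{prop:branches}
There is $C_0>0$ with the following property. For each $i$ there are pairwise different real analytic functions $Z_i^\rho$, $\rho=1,\dots,r_i$, and real analytic families of subspaces $\cP_i^\rho\subset V$, defined on intervals $I_i^\rho\ni0$ of positive length, such that
\[
Z_i^\rho(0)=z_i,\qquad \bigoplus_\rho\cP_i^\rho(0)=\cP_{z_i},\qquad Z_i^\rho(t)\ge z_i/2,\qquad tZ_i^\rho(t)\le\alpha_* ,
\]
and such that, for $t=1/N<1/C_0$ and $0<\alpha\le\alpha_*$,
\begin{equation}\label{eq:branches}
\ker\bigl(I-e^{2\ii\alpha NL}\sigma S(\alpha)\bigr)=\bigoplus_{(i,\rho):\ t\in I_i^\rho,\ tZ_i^\rho(t)=\alpha}\cP_i^\rho(t).
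\end{equation}
\end{proposition}

\section{Variational estimates}\label{sec:estimates}
The results of this section hold for every $N>0$ and use no scattering theory.

\begin{theorem}[Comparison Theorem]\label{thm:compare}
Let $(H,b)$ be $(H_\infty,\nu)$ or $(\Ht,\nu_1)$. Then $\cN(H,b)<\infty$. Let $0<\Lambda<b$ and $\theta=\tanh(Nl\sqrt{b-\Lambda})$. If one of the numbers $\mu_k$ and $\lambda_k(H)$ is less than $\theta\Lambda$, then
\[
\theta\,\lambda_k(H)\le\mu_k\le\theta^{-1}\lambda_k(H).
\]
In particular both are less than $\Lambda$, and $|\mu_k-\lambda_k(H)|\le2\Lambda e^{-2Nl\sqrt{b-\Lambda}}$.
\end{theorem}
\begin{proof}
Let $H_1,H_2$ be $H$ and $H_G$ in either order, with forms $q_1,q_2$. Write $u=(u_\lo,u_\hi)$, where $u_\hi$ consists of the modes with $a_m\ge b$, and $u_\lo$ of $u_0$ and the other modes. Then \eqref{eq:form} splits as
\[
q_j[u]=q_\lo[u_\lo]+q_{j,\hi}[u_\hi],\qquad q_{j,\hi}[u_\hi]\ge b\|u_\hi\|^2,
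\]
with the same $q_\lo\ge0$ for $j=1,2$. The form $q_\lo$ lives on $X^0$ and finitely many bounded intervals, so it has discrete spectrum. If $q_j-b\|\cdot\|^2$ is negative definite on a subspace, then $u\mapsto u_\lo$ maps this subspace injectively to one on which $q_\lo-b\|\cdot\|^2$ is negative definite. Hence $\cN(H,b)<\infty$.

Fix $\lambda\in(0,\Lambda]$ and put $\kappa_m=\sqrt{a_m-\lambda}$ for $a_m\ge b$. Let
\[
p_j[u]=q_{j,\hi}[u_\hi]-\lambda\|u_\hi\|^2=\sum_{a_m\ge b}\int\bigl(|u_m'|^2+\kappa_m^2|u_m|^2\bigr)\,d\xi ,
\]
the integrals being over the intervals belonging to $H_j$. For $u\in\Dom q_1$ define $Ju$ as follows: keep $u_\lo$, and replace each $u_m$ with $a_m\ge b$ by the minimizer in \eqref{eq:min} that has the same initial value, for the interval and end condition belonging to $H_2$. The map $J$ is linear.

For each such mode, one of the two intervals is a half line and the other has length $N\ell_m$. Since $\tanh(\kappa_mN\ell_m)\ge\theta$, the ratio of the two minima in \eqref{eq:min} lies in $[\theta,\theta^{-1}]$. Therefore
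\[
\theta\,p_2[Ju]\le p_1[u].
\]
As $p_2\ge(1-\lambda/b)\,q_{2,\hi}$, this shows that $Ju\in\Dom q_2$. Using $\theta\le1$ and $q_\lo\ge0$ we get
\begin{align*}
\theta\bigl(q_2[Ju]-\lambda\|Ju\|^2\bigr)
&\le q_\lo[u_\lo]-\theta\lambda\|u_\lo\|^2+p_1[u]\\
&\le q_1[u]-\theta\lambda\|u\|^2 .
\end{align*}
If the right side is negative definite on a subspace, then $J$ is injective there and $q_2-\lambda\|\cdot\|^2$ is negative definite on the image. Thus
\[
\cN(H_1,\theta\lambda)\le\cN(H_2,\lambda)\qquad\text{for }0<\lambda\le\Lambda .
\]
Now choose the order so that $\lambda_k(H_1)\le\lambda_k(H_2)$, and let $\lambda$ decrease to $\theta^{-1}\lambda_k(H_1)<\Lambda$. We obtain $\lambda_k(H_2)\le\theta^{-1}\lambda_k(H_1)$. The two numbers therefore differ by at most $(1-\theta)\Lambda$, and $1-\tanh x\le2e^{-2x}$ gives the last claim.
\end{proof}

\begin{lemma}\label{lem:count}
$\cN(\Ht,\nu)\le\cN(H_\infty,\nu)$.
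\end{lemma}
\begin{proof}
Let $\tilde q$ and $q_\infty$ be the two forms. Let $W$ be the spectral subspace of $\Ht$ for $(-\infty,\nu)$, which is finite dimensional by Theorem~\ref{thm:compare}. For $u\in W$ and $\delta>0$, define $J_\delta u\in\Dom q_\infty$ by replacing each leading mode $u_m$ by $u_m(0)e^{-\delta\xi}$ on $[0,\infty)$. A leading mode contributes $\int|u_m'|^2$ to $q-\nu\|\cdot\|^2$. This is non-negative before the replacement and equals $\frac\delta2|u_m(0)|^2$ after it. Hence
\[
q_\infty[J_\delta u]-\nu\|J_\delta u\|^2\le\tilde q[u]-\nu\|u\|^2+\tfrac\delta2\|\gamma u_0\|^2 .
\]
For small $\delta$ the right side is negative definite on $W$, so $\cN(H_\infty,\nu)\ge\dim W$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}
By Theorem~\ref{thm:compare} and Lemma~\ref{lem:mult}, $H_\infty$ has only finitely many eigenvalues below $\nu_1$, each of finite multiplicity. Increasing $\lmax$ if necessary, we may assume $\nu<\lmax<\lambda_*$. Write $\tilde\lambda_k=\lambda_k(\Ht)$, and let $N$ be large.

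Apply Theorem~\ref{thm:compare} to $\Ht$ with $\Lambda=\lambda_*$. Since $\theta\lambda_*>\lmax$ for large $N$, we get
\begin{equation}\label{eq:close}
\min(\mu_k,\tilde\lambda_k)\le\lmax\quad\Longrightarrow\quad\tilde\lambda_k<\lambda_*\ \text{ and }\ |\mu_k-\tilde\lambda_k|\le Ce^{-cN}.
\end{equation}

\subsection{Eigenvalues below the threshold}
Let $D=\cN(H_\infty,\nu)$. The entries of the list below $\nu$ are $\lambda_k=\lambda_k(H_\infty)$ for $k\le D$. If $D>0$, apply Theorem~\ref{thm:compare} to $H_\infty$ with a fixed $\Lambda\in(\lambda_D,\nu)$. This gives $|\mu_k-\lambda_k|\le Ce^{-cN}$ for $k\le D$, which is the assertion for these $k$. Together with \eqref{eq:close} it also gives $\tilde\lambda_D<\nu$ for large $N$. By Lemma~\ref{lem:count} we conclude, whether or not $D=0$, that
\begin{equation}\label{eq:exactcount}
\cN(\Ht,\nu)=D .
\end{equation}

\subsection{Eigenvalues at and above the threshold}
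By Lemmas~\ref{lem:mult} and~\ref{lem:threshold}, \eqref{eq:secular} and \eqref{eq:branches}, the eigenvalues of $\Ht$ in $[\nu,\lambda_*]$ are exactly the entries $\ge\nu$ of the list, with the same multiplicities. In view of \eqref{eq:exactcount}, this means for $k>D$ that the list has a $k$th entry if and only if $\tilde\lambda_k\le\lambda_*$, and that then $\lambda_k=\tilde\lambda_k$. So \eqref{eq:close} is the assertion for $k>D$.

For an entry $\nu+\alpha^2$ of type (c) we have $\alpha\ge z_1/(2N)$, so $\alpha^2$ exceeds the error $Ce^{-cN}$ for large $N$. Hence $\mu_k=\nu+\beta^2$ with $\beta>0$, and
\[
|\beta-\alpha|\le\frac{|\beta^2-\alpha^2|}{\alpha}\le\frac{2CN}{z_1}\,e^{-cN}.
\]
Decreasing $c$ absorbs the factor $N$. The constants and the lower bounds on $N$ have involved only $\lmax$, $\lambda_*$, $\nu$, $\nu_1$, $\lambda_D$, $l$, $\|S'(0)\|$, $z_1$ and $C_0$, and $C_0$ is determined by $S$, $l$ and $\alpha_*$. This proves Theorem~\ref{thm:main}.\qed

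\section{Appendix: The branches of the matching equation}
We prove Proposition~\ref{prop:branches} by realizing the solutions $z$ of $\det(I-e^{2\ii zL}\sigma S(\alpha))=0$ as eigenvalues of a selfadjoint operator.

We use Rellich's theorem \cite[Theorem VII.3.9]{Ka} in the following form. Let $K$ be selfadjoint with compact resolvent. Let $B(\alpha)$ be bounded, holomorphic near $[0,\alpha_*]$, and selfadjoint for real $\alpha$. Then there are real analytic functions $\zeta_j(\alpha)$ and $h_j(\alpha)$ on $[0,\alpha_*]$ such that, for each $\alpha$, the $h_j(\alpha)$ form an orthonormal basis of eigenvectors of $K+B(\alpha)$ with eigenvalues $\zeta_j(\alpha)$. The eigenvalue equation shows that $h_j$ is analytic in the graph norm of $K$, and differentiating it gives $\zeta_j'=\la B'h_j,h_j\ra$.

\begin{proof}[Proof of Proposition~\ref{prop:branches}]
For $f\in\bigoplus_{m\text{ leading}}H^1(0,2\ell_m)$ put $f_\fin=\sum f_m(2\ell_m)y_m$. For $0\le s\le l$ we regard $f(s)=\sum f_m(s)y_m$ as an element of $V$. Let $K_\alpha$ be the operator $-\ii\,d/ds$ in $\bigoplus_{m\text{ leading}}L^2(0,2\ell_m)$ with the boundary condition
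\[
f(0)=\sigma S(\alpha)f_\fin .
\]
It is selfadjoint because $\sigma S(\alpha)$ is unitary, and its resolvent is compact. Solving $-\ii f'=zf$ shows that $f\mapsto f_\fin$ is an isomorphism
\begin{equation}\label{eq:iso}
\ker(K_\alpha-z)\ \cong\ \ker\bigl(I-e^{2\ii zL}\sigma S(\alpha)\bigr).
\end{equation}

Let $U_\alpha$ be the unitary operator that multiplies $f(s)$ by
\[
g_\alpha(s)=\sigma S\bigl((1-s/l)\alpha\bigr)S(0)^{-1}\sigma\qquad\text{for }0\le s\le l
\]
and leaves $f$ unchanged for $s>l$. Since $g_\alpha(l)=I$ and $g_\alpha(0)\,\sigma S(0)=\sigma S(\alpha)$, it maps $\Dom K_0$ onto $\Dom K_\alpha$, and it does not change $f_\fin$. Moreover $U_\alpha^{-1}K_\alpha U_\alpha=K_0+B(\alpha)$, where $B(\alpha)$ is multiplication by $-\ii g_\alpha^{-1}\partial_sg_\alpha$ on $[0,l]$ and by zero elsewhere. So Rellich's theorem applies. Put $\phi_j(\alpha)=h_j(\alpha)_\fin$, which is analytic, and $C_0=1+\max_{[0,\alpha_*]}\|B'\|$. Then $|\zeta_j'|\le C_0$ for all $j$, and by \eqref{eq:iso}
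\begin{equation}\label{eq:basis}
\text{the $\phi_j(\alpha)$ with $\zeta_j(\alpha)=z$ form a basis of }\ker\bigl(I-e^{2\ii zL}\sigma S(\alpha)\bigr).
\end{equation}

It remains to set $z=\alpha/t$. For $0\le t<1/C_0$ the function $\alpha-t\zeta_j(\alpha)$ has positive derivative on $[0,\alpha_*]$. So for $0<t<1/C_0$ it has a zero in $(0,\alpha_*]$ if and only if $\zeta_j(0)>0$ and $t$ belongs to
\[
I_j=\{t\in[0,1/C_0):\ t\zeta_j(\alpha_*)\le\alpha_*\}.
\]
In that case $\zeta_j(0)=z_i$ for some $i$, by \eqref{eq:basis}. The zero $\alpha_j(t)$ is unique. With $\alpha_j(0)=0$ it is analytic on $I_j$, by the implicit function theorem. Put $Z_j(t)=\zeta_j(\alpha_j(t))$. Then $\alpha_j(t)=tZ_j(t)$ and $Z_j(0)=z_i$. Also $Z_j>0$ and $Z_j\ge z_i-C_0tZ_j\ge z_i-Z_j$, so $Z_j\ge z_i/2$.

Finally, sort the finitely many $j$ with $\zeta_j(0)=z_i$ into classes $\rho=1,\dots,r_i$, two indices being in the same class when their functions $\zeta_j$ coincide. Let $Z_i^\rho$ and $I_i^\rho$ be the common $Z_j$ and $I_j$ of a class, and let $\cP_i^\rho(t)$ be the span of its vectors $\phi_j(\alpha_j(t))$. These vectors are independent by \eqref{eq:basis}, so $\cP_i^\rho$ is an analytic family of constant dimension. Different classes have different $Z_i^\rho$, since $Z_j$ determines $\zeta_j$ near $\alpha=0$. Now \eqref{eq:basis} at $\alpha=0$ gives $\bigoplus_\rho\cP_i^\rho(0)=\cP_{z_i}$, and at $z=N\alpha$ it gives \eqref{eq:branches}.
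\end{proof}

\end{document}
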